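\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AK}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Proof}{\noindent{\it Proof: }}
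\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\finex}{\hfill$\diamond$}

\begin{document}

\title{\bf Polytopes of $A_{n-1}^{(1)}$ and the generalised\\
Jantzen-Seitz problem for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a simple module of an Ariki-Koike algebra $\AK_m$ at an $n$th root
of unity. We determine, for every $j$, the blocks of $\AK_{m-j}$ which occur in
the restriction of $D$. In characteristic zero they are exactly the lattice
points of the affine Mirkovi\'c-Vilonen polytope of $D$, so they are given by
linear inequalities read from the crystal graph. The solution of the
generalised Jantzen-Seitz problem by Foda, Leclerc, Okado, Thibon and Welsh is
the case where the $j$ removed nodes have the same colour.

We also solve the problem in characteristic $p$. Some lattice points may then
be missing. They lie on faces parallel to the null root, and they are described
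by $p$-adic expansions of partitions.
\end{abstract}

\section{Introduction}

The Ariki-Koike algebras \cite{AK} are the Hecke algebras of the groups
$G(l,1,m)$. Fix an algebraically closed field $\F$ of characteristic $p\ge0$,
an element $\zeta\in\F^\times$ of order $n\ge2$, and a dominant weight
$\La=\sum_k i_k\La_k$ of $A_{n-1}^{(1)}$. Let $\AK_m(\La)$ be the Ariki-Koike
algebra with parameter $\zeta$ and cyclotomic relation
$\prod_k(T_0-\zeta^k)^{i_k}=0$. Its simple modules $D(\bl)$ are labelled by the
vertices of rank $m$ of the crystal graph of $V(\La)$. For these we use the set
$\Y(\La)$ of highest-lift multipartitions of \cite{FLOTW}. The block of
$D(\bl)$ is determined by its {\em content} $\alpha=\sum_kN^k(\bl)\alpha_k$,
where $N^k(\bl)$ is the number of nodes of colour $k$ \cite{LM}.

Let $D=D(\bl)$, and let $\nu$ be a sum of $j$ simple roots. Denote by
$D\dn_\nu$ the component of the restriction of $D$ to $\AK_{m-j}(\La)$ which
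lies in the block of content $\alpha-\nu$. In terms of the $k$-restriction
functors,
$$
D\dn_\nu=\bigoplus_{\alpha_{k_1}+\cdots+\alpha_{k_j}=\nu}
D\dn_{k_1}\cdots\dn_{k_j}.
$$
Foda, Leclerc, Okado, Thibon and Welsh \cite[Section 3.3]{FLOTW} proved, for
$\F=\C$, that
\begin{equation}\label{OLD}
D\dn_{j\alpha_k}\ne0\quad\Longleftrightarrow\quad j\le\varepsilon_k(\bl).
\end{equation}
Their generalised Jantzen-Seitz condition ${\rm JS}(\w j)$ is the vanishing of
$D\dn_\nu$ for the $n$ elements $\nu=(j_k+1)\alpha_k$. By (\ref{OLD}) the
modules satisfying it are counted by branching functions, and the conditions
of level one single out the modules which stay irreducible on
$\AK_{m-1}(\La)$. The modular branching rule \cite{GV,Gr,Ar2} extends
(\ref{OLD}) to all fields.

In this paper we decide when $D\dn_\nu$ vanishes for {\em arbitrary} $\nu$.
This cannot be done by iterating (\ref{OLD}). One would need all the
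composition factors of $D\dn_k$, whereas the branching rule gives its socle.
Put
$$
S(D)=\{\alpha-\nu\mid D\dn_\nu\ne0\},\qquad P(D)=\hbox{convex hull of }S(D).
$$
The closest earlier result is due to Tingley and Webster \cite{TW}. They showed
that $P(D)$ is the affine Mirkovi\'c-Vilonen polytope which Baumann, Kamnitzer
and Tingley \cite{BKT} attach to the vertex $\bl$ (see \cite{AIM} for a
dictionary with multipartitions when $n=2$). This locates the extreme points of
$S(D)$ and gives a necessary condition for a block to occur. We prove that the
condition is sufficient. If $p=0$ or $p>m/n$, then
\begin{equation}\label{NEW}
S(D)=P(D)\cap Q,
\end{equation}
where $Q$ is the root lattice (Theorem~\ref{MAIN}). The inequalities of $P(D)$
are computed by adding good nodes to $\bl$ and to its image $\sharp\bl$ under
the bijection of \cite{FLOTW}. One of them is (\ref{OLD}).

In small characteristic (\ref{NEW}) is false, and Theorem~\ref{MODP} gives the
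exact answer. The missing lattice points lie on proper faces of $P(D)$ parallel
to the null root $\delta$. They are found by applying Steinberg's tensor
product theorem to the partitions which label $D$ in the classification of
Kleshchev and Muth \cite{K2,KM}. Both theorems also hold for degenerate
Ariki-Koike algebras, and hence for symmetric groups.

The proof rests on a shuffle lemma. It places any two points of $S(D)$ in a
translate of a sum $S(X)+S(Y)$ contained in $S(D)$, with $X$ and $Y$ simple.
Edmonds' intersection theorem then shows that every missing point comes from a
stable module of content $r\delta$ with $r\ge2$. Such modules are controlled by
the work of Kleshchev, Muth and McNamara \cite{KM0,McN,KM}. The device of
sliding a lattice point along a root until it meets a face was used by Besson,
Jeralds and Kiers \cite{BJK} for Demazure characters of finite type (see
\cite{BB} for a related affine result). Arguing along $\delta$-strings from the
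boundary is familiar from affine tensor products \cite{Re}.

There are two parts. Section~2 collects the combinatorics: generalised
permutohedra in 2.1, some subalgebras of $\widehat{\mathfrak{sl}}_n$ in 2.2, and
the inequalities attached to a multipartition in 2.3. Section~3 concerns
Ariki-Koike algebras. After the reminders of 3.1, we prove the shuffle lemma in
3.2 and discuss stable modules in 3.3. The faces of $P(D)$ are treated in 3.4
and its $\delta$-strings in 3.5. The main results are in 3.6. The proof of
Theorem~\ref{MODP} occupies Appendix~A.

\section{Combinatorics of polytopes of $A_{n-1}^{(1)}$}

\subsection{Roots and generalised permutohedra}

Put $I=\Z/n\Z$ and $Q=\bigoplus_{i\in I}\Z\alpha_i$. Let $Q^+$ be the set of
sums of simple roots, $\hgt$ the height, and $\delta=\sum_i\alpha_i$. We write
$\beta\le\beta'$ if $\beta'-\beta\in Q^+$. Let $(\epsilon_a)$ be the standard
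basis of $\Z^I$. The {\em classical roots} $\epsilon_a-\epsilon_b$ $(a\ne b)$
span a lattice $\bar Q$. The linear map $\beta\mapsto\bar\beta$ with
$\bar\alpha_a=\epsilon_a-\epsilon_{a+1}$ sends $Q$ onto $\bar Q$, with kernel
$\Z\delta$. We say that $\beta$ {\em lies over} $\bar\beta$.

For $a\ne b$ in $I$, the root
$[a,b)=\alpha_a+\alpha_{a+1}+\cdots+\alpha_{b-1}$ of height $<n$ is called
{\em small}. The elements of $Q^+$ over $\epsilon_a-\epsilon_b$ are the real
roots $[a,b)+k\delta$, $k\ge0$.

A {\em form} is a linear map $\theta:Q\to\R$, and its {\em level} is
$\theta(\delta)$. Forms of level zero are regarded as forms on $\bar Q$. If $S$
is a finite set or a polytope, $S_\theta$ denotes the subset on which $\theta$
is maximal.

By a {\em permutohedron} we mean a polytope with vertices in $\bar Q$ whose
edges are parallel to classical roots. This class is closed under taking faces,
negatives, translates by $\bar Q$ and Minkowski sums. Its members are the base
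polytopes of integral submodular functions (see \cite{PRW}). For $J\subset I$
put $x(J)=\sum_{a\in J}x_a$, and let $\rho_F(J)\in\Z$ be the maximum of $x(J)$
on a permutohedron $F$.

\begin{theorem}{\rm\cite{Ed}}\label{ED}
Let $F$ and $F'$ be permutohedra.

{\rm(i)} $F$ is defined in $\R\bar Q$ by the inequalities $x(J)\le\rho_F(J)$.
Hence a line through a point of $F\cap\bar Q$, parallel to a classical root,
meets $F$ in a segment with ends in $\bar Q$.

{\rm(ii)} The vertices of $F\cap F'$ lie in $\bar Q$. Hence
$(F+F')\cap\bar Q=(F\cap\bar Q)+(F'\cap\bar Q)$.
\end{theorem}

\subsection{The subalgebras $\n_\theta$}\label{SUBALG}

The positive part $\n$ of $\widehat{\mathfrak{sl}}_n$ consists of the matrices
in $\mathfrak{sl}_n(\C[z])$ which are strictly upper triangular at $z=0$. Let
$e_\gamma$ be a root vector for the real root $\gamma$, with
$e_{\alpha_i}=e_i$. The root space of $r\delta$ is $\mathfrak hz^r$, where
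$\mathfrak h$ is the space of traceless diagonal matrices. Let $\n_\theta$ be
the sum of the root spaces of $\n$ whose roots are killed by $\theta$.

Suppose that $\theta$ has level zero. Divide $I$ into classes, putting $a$ and
$b$ together when $\theta(\epsilon_a-\epsilon_b)=0$. A class
$\{a_1,\ldots,a_k\}$ with $k\ge2$, listed in cyclic order, defines the
{\em cycle}
$$
\Gamma=\{[a_1,a_2),\,[a_2,a_3),\ldots,[a_k,a_1)\}.
$$
The roots of a cycle are linearly independent and have sum $\delta$. The spaces
$\R\bar\Gamma$, for the various cycles, are in direct sum. Since $\n_\theta$
consists of the block diagonal matrices of $\n$, it is generated by
\begin{itemize}
\item the $e_\gamma$, for $\gamma$ in a cycle;
\item the central elements $hz^r$, for $r\ge1$ and $h\in\mathfrak h$ constant
on each class.
\end{itemize}
Generators belonging to different cycles commute.

\subsection{The inequalities of a multipartition}

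Let $\T$ be the set of integer-valued forms of level one. We identify $t\in\T$
with the vector of the $t_i=t(\alpha_i)$, and we put
$(s_it)(\beta)=t(s_i\beta)$. For $\bl\in\Y(\La)$ of content $\alpha$, define
integers $M_t(\bl)$ as follows. If all $t_i\ge0$, put $M_t(\bl)=t(\alpha)$.
Otherwise take the first $i$ with $t_i<0$ and put
\begin{equation}\label{REC}
M_t(\bl)=t_i\langle\La,h_i\rangle+
M_{s_it}\bigl(\tilde f_i^{\,\varphi_i(\bl)}\bl\bigr).
\end{equation}
The recursion stops, because $t$ is negative on finitely many positive roots
and their number drops at each step. It is an affine version of Kamnitzer's
formula relating string data to Mirkovi\'c-Vilonen polytopes \cite{Kam}.

Let $\sharp$ denote the diagram automorphism $i\mapsto-i$, acting on weights
and forms. For non-empty $\bl$ put $\La'=\sum_k\varepsilon_k(\bl)\La_k$. By
\cite[Section 2.3]{FLOTW}, there is a unique $\sharp\bl\in\Y(\sharp\La')$ whose
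coloured rows are those of $\bl$, read backwards and with their colours
negated. The {\em inequalities of $\bl$} are
\begin{equation}\label{INEQ}
t(\beta)\le M_t(\bl),\qquad t(\alpha-\beta)\le M_{\sharp t}(\sharp\bl),
\qquad(t\in\T).
\end{equation}

\begin{example}\label{EX1}\rm
Let $t(\beta)$ be the coefficient of $\alpha_k$ in $s_k\beta$. One step of
(\ref{REC}) gives $M_t(\bl)=N^k(\bl)+\varphi_k(\bl)-\langle\La,h_k\rangle$. For
$\beta=\alpha-j\alpha_k$ we have
$t(\beta)=N^k(\bl)-\langle\alpha,h_k\rangle+j$. So $t(\beta)\le M_t(\bl)$ is
the inequality $j\le\varepsilon_k(\bl)$ of (\ref{OLD}).\finex
\end{example}

\section{Ariki-Koike algebras}

\subsection{Representation theory}

General references for this section are \cite{Gr,K1}. The algebra $\AK_m(\La)$
is a quotient of the affine Hecke algebra $\hat H_m$, which is generated by
$T_1,\ldots,T_{m-1}$ and commuting invertible elements $y_1,\ldots,y_m$, with
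$T_iy_iT_i=\zeta y_{i+1}$. We consider finite-dimensional $\hat H_m$-modules on
which the eigenvalues of the $y_j$ are powers of $\zeta$. Each simple one
factors through some $\AK_m(\La)$. We allow $m=0$.

A {\em word} of a module $L$ is a sequence $\w i\in I^m$ such that the
generalised eigenspace $L_{\w i}$ of $(y_1,\ldots,y_m)$ for
$(\zeta^{i_1},\ldots,\zeta^{i_m})$ is non-zero. Its content is
$\sum_j\alpha_{i_j}$. All words of a simple module $L$ have the same content
$\ct L$. Let $S(L)$ be the set of contents of prefixes of words of $L$, and let
$P(L)$ be its convex hull. This agrees with the notation of Section~1. Their
projections are written $\bar S(L)$ and $\bar P(L)$.

The {\em restriction} $\Res_{\beta_1,\ldots,\beta_s}L$ is the sum of the
$L_{\w i}$ over the concatenations $\w i$ of words of contents
$\beta_1,\ldots,\beta_s$. It is a module over a parabolic subalgebra, whose
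simple modules are outer tensor products of simple modules. We write $\circ$
for the induction product. The following facts will be used without comment.
\begin{itemize}
\item The words of $X\circ Y$ are the shuffles of words of $X$ and $Y$. So
$S(X\circ Y)=S(X)+S(Y)$.
\item If $A\boxtimes B$ is a composition factor of a restriction of $L$, then
each word of $A$ followed by each word of $B$ is a word of $L$.
\item For $A$, $B$, $L$ simple, $A\boxtimes B$ is a submodule of a restriction
of $L$ if and only if $L$ is a quotient of $A\circ B$. The same holds with more
factors.
\end{itemize}

The complexified Grothendieck group of the tower $(\AK_m(\La))_{m\ge0}$ is
$V(\La)$, with $e_i$ and $f_i$ acting by $i$-restriction and $i$-induction
\cite{Ar1,Gr}. Hence a simple module $L$ defines a non-zero linear form
$\chi_L$ on $U(\n)$, supported in weight $\ct L$, by
$$
\chi_L(e_{i_1}\cdots e_{i_m})=\dim L_{\w i}.
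$$
If $u$ and $u'$ have weights $\beta$ and $\beta'$, then
\begin{equation}\label{CHI}
\chi_L(uu')=\sum_{A,B}\,[\Res_{\beta,\beta'}L:A\boxtimes B]\;
\chi_A(u)\,\chi_B(u').
\end{equation}
In particular $\chi_L(uu')\ne0$ implies $\beta\in S(L)$.

The labelling by $\Y(\La)$ has the following properties \cite{Gr,Ar2}. If
$\varphi_i(\bl)>0$, then $D(\tilde f_i\bl)$ is a quotient of the product of
$D(\bl)$ with the simple module of content $\alpha_i$. If $\varphi_i(\bl)=0$,
then $f_i[D(\bl)]=0$.

Finally, the automorphism $\flat:T_i\mapsto T_{m-i},\ y_j\mapsto y_{m+1-j}^{-1}$
reverses words and negates their letters. On $B(\infty)$ it induces Kashiwara's
involution composed with $i\mapsto-i$ \cite{LV}. In the multisegment model this
reverses and negates each segment \cite{LTV,JL}. The multisegment of
$\bl\in\Y(\La)$ is the collection of its rows \cite{AJL}. Therefore
$D(\bl)^\flat=D(\sharp\bl)$, and
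\begin{equation}\label{FLAT}
S(D(\sharp\bl))=\sharp\bigl(\alpha-S(D(\bl))\bigr).
\end{equation}

\subsection{The shuffle lemma}

\begin{lemma}\label{SHUFFLE}
Let $L$ be simple of content $\alpha$, and let $\beta,\beta'\in S(L)$. Let
$N=N_1\boxtimes N_2$ be a simple submodule of $\Res_{\beta,\alpha-\beta}L$.
There are composition factors $A\boxtimes X$ and $Y\boxtimes B$ of restrictions
of $N_1$ and $N_2$ respectively, such that

{\rm(i)} the contents $\sigma,\xi,\eta$ of $A,X,Y$ satisfy $\sigma+\xi=\beta$
and $\sigma+\eta=\beta'$;

{\rm(ii)} $\w{azb}$ is a word of $L$ whenever $\w a$, $\w z$, $\w b$ are words
of $A$, $X\circ Y$, $B$.

\noindent In particular $\sigma+S(X)+S(Y)\subset S(L)$.
\end{lemma}

\Proof Put $k=\hgt\beta$ and $k'=\hgt\beta'$. Let $\pi$ be the projection of
$L$ onto $\Res_{\beta',\alpha-\beta'}L$. It commutes with the $y_j$ and with
the $T_j$ for $j\ne k'$. Since $L=\sum_wT_wN$, we may choose $w\in\SG_m$ of
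minimal length such that $\phi=\pi T_w|_N$ is non-zero. Then $w$ is minimal in
its double coset $(\SG_{k'}\times\SG_{m-k'})w(\SG_k\times\SG_{m-k})$. So
$\{1,\ldots,m\}$ splits into consecutive intervals $J_1,J_2,J_3,J_4$, with
$|J_1|+|J_2|=k$ and $|J_1|+|J_3|=k'$, such that $w$ moves $J_2$ past $J_3$.

If $j$ and $j+1$ lie in the same interval, then $T_wT_j=T_{w(j)}T_w$. Also
$T_wy_j-y_{w(j)}T_w$ maps $N$ into $\sum_{\ell(t)<\ell(w)}T_tN$, which is
killed by $\pi$. Hence $\ker\phi$ is stable under the parabolic subalgebra of
the four intervals, and $\phi(N_{\w i})\subset L_{w\w i}$. Let
$A\boxtimes X\boxtimes Y\boxtimes B$ be a composition factor of $N/\ker\phi$.
For any words $\w a,\w x,\w y,\w b$ of these four modules, there is
$v\in N_{\w{axyb}}$ with $\phi(v)\ne0$. As $\phi(v)\in L_{\w{ayxb}}$, we get
(i).

Let $\w z$ be a shuffle of $\w x$ and $\w y$. Then $\w{azb}=u(\w{axyb})$ for a
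shuffle $u$ of $J_2$ and $J_3$, and $w=u'u$ with $\ell(w)=\ell(u')+\ell(u)$.
The space $N'=\sum_{\ell(t)<\ell(u)}T_tN$ is stable under the $y_j$, and the
image of $T_uv$ lies in $(L/N')_{\w{azb}}$. If $\w{azb}$ were not a word of
$L$, we would have $T_uv\in N'$. Then $T_wv=T_{u'}T_uv$ would lie in
$\sum_{\ell(t)<\ell(w)}T_tN$, contradicting $\phi(v)\ne0$.\cqfd

\subsection{Stable modules}\label{STABLE}

A simple module $L$ of content $\alpha$ is {\em $\theta$-semistable} if
$\theta(\alpha)=0$ and $\theta\le0$ on $S(L)$. It is {\em $\theta$-stable} if
moreover $\alpha\ne0$ and $S(L)_\theta=\{0,\alpha\}$. These are variants of the
semicuspidal and cuspidal modules of \cite{TW,K2}.

\begin{lemma}\label{PBW}
If $L$ is $\theta$-semistable, then $\chi_L$ is non-zero on $U(\n_\theta)$. If
$L$ is $\theta$-stable, then $\chi_L$ is non-zero on $\n_\theta$ and zero on
$[\n_\theta,\n_\theta]$; in particular $\ct L$ is a root.
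\end{lemma}

\Proof Take a PBW basis in which the root vectors with $\theta>0$ come first.
By (\ref{CHI}), $\chi_L$ kills each monomial containing such a vector. The
other monomials of weight $\ct L$ lie in $U(\n_\theta)$. If $L$ is stable,
$\chi_L$ also kills every product of two or more elements of $\n_\theta$.\cqfd

Let $\theta$ have level zero, and let $L$ be $\theta$-semistable of content
$\alpha$. By the lemma, $\chi_L$ is non-zero on some product of the generators
of Section~\ref{SUBALG}. We call such a product a {\em $\theta$-word} of $L$.
The weights of its prefixes lie in $S(L)_\theta$. So the projected weight of
each factor lies in the linear span of $\bar P(L)_\theta$. Let $\alpha_\Gamma$
be the total weight of the factors belonging to the cycle $\Gamma$. By
reordering commuting factors we see that
\begin{equation}\label{MOVE}
S(L)\hbox{ contains }\alpha_\Gamma,\ \alpha-\alpha_\Gamma
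\hbox{ and the weight of each central factor.}
\end{equation}

We now recall the classification of Kleshchev and Muth; in characteristic zero
the imaginary modules are due to McNamara \cite{McN}. These results concern
KLR algebras and apply here through \cite{BK}. Let $\theta$ be a generic form
of level zero. The slopes $\theta(\gamma)/\hgt\gamma$ define a convex preorder
on the positive roots.

\begin{theorem}{\rm\cite[Main Theorem]{K2}, \cite[Theorems 1, 2]{KM}}\label{KMT}

{\rm(i)} The $\theta$-semistable simple modules $L(\bmu)$ of content in
$\Z\delta$ are labelled by the $(n-1)$-tuples of partitions
$\bmu=(\mu^{(1)},\ldots,\mu^{(n-1)})$. Every simple $L$ is a quotient of a
product $A\circ L(\bmu)\circ B$, where $A$ and $B$ are ordered products of real
cuspidal modules, with $S(A)_\theta=\{\ct A\}$ and $S(B)_\theta=\{0\}$. The
label $\bmu$ is determined by $L$.

{\rm(ii)} Let $L_1,\ldots,L_{n-1}$ be the modules $L(\bmu)$ of content
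$\delta$. The group $\SG_r$ acts on $L_i^{\circ r}$, compatibly with induction.
Let $Z_{r,i}$ be the module of invariants, and put
$Z_i^{\w c}=Z_{c_1,i}\circ Z_{c_2,i}\circ\cdots$ for a composition $\w c$. Then
$L(\bmu)$ is a quotient of
$Z_1^{\w c(1)}\circ\cdots\circ Z_{n-1}^{\w c(n-1)}$ if and only if each
$\w c(i)$ is a weight of the simple $GL_h(\F)$-module of highest weight
$\mu^{(i)}$, for $h$ large.
\end{theorem}

The last assertion expresses the Morita equivalence with Schur algebras, for
which the sum of these products is a projective generator. We call $\bmu$ the
{\em imaginary label} of $L$ for $\theta$. A module is {\em imaginary stable}
if its content lies in $\Z\delta$ and it is stable for some form of level zero.

\begin{corollary}\label{IMAG}
Let $Y$ be imaginary stable of content $r\delta$. Then $Y$ is a quotient of
some $Z_{r,i}$, and so is a composition factor of $L_i^{\circ r}$. Moreover
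$r=1$ if $p=0$, and $r$ is a power of $p$ if $p>0$.
\end{corollary}

\Proof Stability is an open condition, so we may take $\theta$ generic. Then
$Y$ is a quotient of a product of modules $Z_{c,i}$, and stability forces this
product to have one factor. Suppose $\binom rs\ne0$ in $\F$ for some $0<s<r$.
The relative trace from $\SG_s\times\SG_{r-s}$ to $\SG_r$ then maps
$Z_{s,i}\circ Z_{r-s,i}$ onto $Z_{r,i}$. So $s\delta\in S(Y)$, which is
impossible.\cqfd

\subsection{The faces of the polytope}

We first describe $P(L)$. The next lemma is known \cite{TW}.

\begin{lemma}\label{EDGE}
If $L$ is simple, the edges of $P(L)$ are parallel to roots. Hence $\bar P(L)$
and the projections of the faces of $P(L)$ are permutohedra.
\end{lemma}

\Proof Write the edge as $[\beta,\beta']=P(L)_\theta$, with $\ker\theta\cap Q$
of rank one. Apply Lemma~\ref{SHUFFLE}. Since $\theta$ is maximal at both
$\sigma+\xi$ and $\sigma+\eta$, the modules $X$ and $Y$ are
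$\theta$-semistable. One of them has non-zero content, so $\n_\theta\ne0$ by
Lemma~\ref{PBW}.\cqfd

\begin{proposition}\label{SUPP}
Let $D=D(\bl)$ have content $\alpha$ and rank $m\ge1$. Then $P(D)$ is defined
by the inequalities {\rm(\ref{INEQ})}. For $\beta\in Q$ with
$0\le\beta\le\alpha$, it suffices to test those with all $|t_i|\le m+2$.
\end{proposition}

\Proof Let $M'_\theta(\bl)$ be the maximum of a form $\theta$ on $S(D(\bl))$.
We show that $M'_t=M_t$ for $t\in\T$. This is clear if all $t_i\ge0$. If
$\varphi_i(\bl)>0$, then
$$
S(D(\bl))\subset S(D(\tilde f_i\bl))\subset S(D(\bl))+\{0,\alpha_i\},
$$
so $\tilde f_i$ does not change $M'_t$ when $t_i<0$. If $\varphi_i(\bl)=0$,
then $f_i[D]=0$, and the finite-dimensional space $U(\n)[D]$ is stable under
$e_i$ and $f_i$. Its set of weights $\La-S(D)$ is therefore stable under $s_i$.
This gives $M'_t(\bl)=t_i\langle\La,h_i\rangle+M'_{s_it}(\bl)$. Thus $M'_t$
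satisfies (\ref{REC}).

By Lemma~\ref{EDGE}, the function $g(\theta)=M'_\theta(\bl)-\theta(\beta)$ is
affine on each closed alcove of the space of forms of level one. In type $A$
the vertices of the alcoves are the elements of $\T$. So the first family in
(\ref{INEQ}) says that $g\ge0$ in positive level. By (\ref{FLAT}), the second
says that $g\ge0$ in negative level. By continuity they define $P(D)$.

Now let $0\le\beta\le\alpha$ with $\beta\notin P(D)$. Suppose first that
$\bar\beta\notin\bar P(D)$. Some form $\omega=x(J)$ has $g(\omega)\le-1$. If
$t^0$ denotes the coefficient of $\alpha_0$, then $g(t^0+(m+1)\omega)<0$, as
required. Suppose next that $\bar\beta\in\bar P(D)$. By symmetry we may assume
that the first family fails. In level one $g$ is bounded below, so it attains
its minimum at a vertex $t\in\T$ of the arrangement of real roots of height
$\le m$. The form $t-\hgt/n$ has level zero, and it is bounded by $m/n$ in
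absolute value on $n-1$ classical roots forming a spanning tree of $I$. Hence
$|t_i|\le((n-1)m+1)/n\le m$.\cqfd

We turn to lattice points, beginning with the faces not parallel to $\delta$.

\begin{proposition}\label{FACE}
Let $L$ be simple, let $\theta$ have non-zero level, and put $F=P(L)_\theta$.
Every $x\in\bar F\cap\bar Q$ is the projection of a point of $S(L)_\theta$.
\end{proposition}

\Proof The projection is injective on $F$. Put $\alpha=\ct L$, and let $G$ be
the smallest face of $F$ with $x\in\bar G$. We use induction on $\hgt\alpha$,
and then on $\dim G$. The case $\dim G=0$ is clear. Otherwise choose an edge of
$G$, if possible not parallel to $\alpha$. It is parallel to a real root
$\gamma$. By Theorem~\ref{ED}(i) and induction, the segment
$(x+\R\bar\gamma)\cap\bar G$ has ends $\bar\beta,\bar\beta'$ with
$\beta,\beta'\in S(L)_\theta$. Lemma~\ref{SHUFFLE} gives
$$
\beta,\beta'\in\sigma+S(X)_\theta+S(Y)_\theta\subset S(L)_\theta.
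$$
Suppose that $X$ and $Y$ have smaller rank than $L$. By induction and
Theorem~\ref{ED}(ii), the middle set projects onto the set of lattice points of
a convex polytope. This set contains $x$.

Otherwise $\{\beta,\beta'\}=\{0,\alpha\}$. Then $\alpha=r\gamma$, and by our
choice of $\gamma$ the face $G$ is the edge $[0,\alpha]$. Write
$G=P(L)_{\theta'}$ with $\n_{\theta'}=\C e_\gamma$. Lemma~\ref{PBW} gives
$\chi_L(e_\gamma^r)\ne0$. So $s\gamma\in S(L)$ for $0\le s\le r$.\cqfd

\begin{corollary}\label{ENDS}
Let $L$ be simple and $x\in\bar P(L)\cap\bar Q$. Both ends of the segment of
$P(L)$ lying over $x$ belong to $S(L)$. In particular
$\bar S(L)=\bar P(L)\cap\bar Q$.
\end{corollary}

\Proof Each end lies on a face $P(L)_\theta$ with $\theta(\delta)\ne0$.\cqfd

\subsection{The $\delta$-strings}

It remains to study the lattice points between these two ends.

\begin{lemma}\label{TIGHT}
Let $Z$ be simple of content $\kappa$, where $\bar\kappa$ is zero or a
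classical root. Suppose that $0$ and $\kappa$ are the only points of $S(Z)$
lying over $0$ or $\bar\kappa$. If $\hgt\kappa>n$, then $\bar\kappa=0$ and $Z$
is imaginary stable.
\end{lemma}

\Proof We use induction on $\hgt\kappa$. Choose $\theta$ of level zero such
that $\bar\kappa/2$ lies in the relative interior of $F=\bar P(Z)_\theta$. Then
$0,\bar\kappa\in F$, so $Z$ is $\theta$-semistable. If $F=\{0\}$ we are done.
We assume $F\ne\{0\}$ and derive a contradiction. Let $V$ be the span of $F$.

\smallskip
{\em Step 1: $\bar\kappa=\gamma_1+\gamma_2$ for two classical roots
$\gamma_1,\gamma_2\in V$.} If $\bar\kappa=0$, take opposite roots parallel to
an edge of $F$. Let $\bar\kappa=\epsilon_a-\epsilon_b$, and take a
$\theta$-word of $Z$. By (\ref{MOVE}) and the hypothesis, it has no central
factor, and it involves only the cycle $\Gamma$ of the class of $a$ and $b$.
Since $\hgt\kappa>n$, every root of $\Gamma$ occurs, so $\bar\Gamma\subset V$.
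If $|\Gamma|=2$, the prefixes project to a walk from $0$ to $\bar\kappa$ with
at least three steps $\pm\bar\kappa$. Such a walk visits $0$ or $\bar\kappa$ at
an intermediate time, contrary to the hypothesis. So the class has a third
element $c$. Take $\gamma_1=\epsilon_a-\epsilon_c$ and
$\gamma_2=\epsilon_c-\epsilon_b$.

\smallskip
{\em Step 2: $\gamma_1,\gamma_2\in F$.} We check the inequalities of
Theorem~\ref{ED}(i). We may assume that $x(J)$ does not vanish on $V$. Then
$\rho_F(J)>\bar\kappa(J)/2$. If $\bar\kappa(J)\ge0$, this gives
$\rho_F(J)\ge1\ge\gamma_i(J)$. If $\bar\kappa(J)=-1$, then
$\rho_F(J)\ge0\ge\gamma_i(J)$.

\smallskip
{\em Step 3.} By Corollary~\ref{ENDS} there are $\beta,\beta'\in S(Z)$ over
$\gamma_1,\gamma_2$. Lemma~\ref{SHUFFLE} gives a subset
$W=\sigma+S(X)+S(Y)$ of $S(Z)$ containing both. By Corollary~\ref{ENDS} and
Theorem~\ref{ED}(ii), $\bar W$ is the set of lattice points of a permutohedron.
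For every $J$ we have
$\max(\gamma_1(J),\gamma_2(J))\ge\max(0,\bar\kappa(J))$. So $\bar W$ contains
$0$ and $\bar\kappa$, and $W$ contains $0$ or $\kappa$. The least and greatest
elements $\sigma$ and $\sigma+\xi+\eta$ of $W$ have sum $\beta+\beta'$, which
lies over $\bar\kappa$. We know that $\sigma=0$ or $\sigma+\xi+\eta=\kappa$,
and the hypothesis now gives both equalities.

Thus $S(X)+S(Y)\subset S(Z)$, with $\bar\xi=\gamma_1$ and $\bar\eta=\gamma_2$.
A point of $S(X)$ over $0$ lies in $S(Z)$, so it is $0$. If $\xi'\in S(X)$ lies
over $\bar\xi$, then $\xi'+\eta\in S(Z)$ lies over $\bar\kappa$, so
$\xi'=\xi$. Hence $X$ satisfies the hypothesis, and so does $Y$. By induction
$\xi$ and $\eta$ are small roots.

If $\bar\kappa=0$ we get $\kappa=\delta$, which is excluded. Otherwise
$\xi=[a,c)$ and $\eta=[c,b)$. As $\hgt\kappa>n$, we have $\xi=[a,b)+[b,c)$. The
letters of a word of $X$ are distinct, and $b-1$, $b$ is the only pair of
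non-commuting letters taken from these two arcs. By exchanging commuting
letters we can bring one of the arcs to the front. So $S(Z)$ contains $[a,b)$
or $[b,c)+\eta=\delta$. Both contradict the hypothesis.\cqfd

\begin{proposition}\label{HOLE}
Let $L$ be simple, and suppose that $\beta\in P(L)\cap Q$ is not in $S(L)$.
Then $L$ is a quotient of a product $A\circ Y\circ B$ of simple modules, where
$Y$ is imaginary stable of content $r\delta$, and $\beta=\ct A+s\delta$ with
$0<s<r$.
\end{proposition}

\Proof Consider the quadruples $(\w a,X,Y,\w b)$ with the following properties.
The modules $X,Y$ are simple, and $\w{azb}$ is a word of $L$ for every word
$\w z$ of $X\circ Y$. The contents $\sigma,\xi,\eta$ of $\w a,X,Y$ satisfy
$$
\sigma+\xi\in\beta-\Z_{>0}\delta,\qquad\sigma+\eta\in\beta+\Z_{>0}\delta.
$$
Such quadruples exist by Corollary~\ref{ENDS} and Lemma~\ref{SHUFFLE}. Choose
one with $\hgt(\xi+\eta)$ minimal. We claim that
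\begin{equation}\label{STAR}
\xi'\in S(X),\quad\eta'\in S(Y),\quad\bar\xi'+\bar\eta'=\bar\xi
\quad\Longrightarrow\quad(\xi',\eta')=(\xi,0)\hbox{ or }(0,\eta).
\end{equation}
Indeed $\sigma+\xi'+\eta'$ lies in $S(L)$, so it equals $\beta+k\delta$ with
$k\ne0$. Take composition factors $X_1\boxtimes X_2$ of
$\Res_{\xi',\xi-\xi'}X$ and $Y_1\boxtimes Y_2$ of $\Res_{\eta',\eta-\eta'}Y$,
and words $\w x_i,\w y_i$ of $X_i,Y_i$. If $k>0$, then
$(\w{ax}_1,X_2,Y_1,\w y_2\w b)$ is another quadruple. If $k<0$, then
$(\w{ay}_1,X_1,Y_2,\w x_2\w b)$ is one. Minimality gives (\ref{STAR}).

We now show that $\xi=0$. Assume the contrary. Then $\bar\xi\ne0$, since
otherwise $(0,0)$ violates (\ref{STAR}). Choose $\theta$ of level zero such
that $\bar\xi$ lies in the relative interior of $F_X+F_Y$, where
$F_X=\bar P(X)_\theta$ and $F_Y=\bar P(Y)_\theta$. As
$\bar\xi=\bar\xi+0=0+\bar\eta$, both faces contain $0$ and $\bar\xi$. So $X$
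and $Y$ are $\theta$-semistable. Let $V_X,V_Y$ be the spans of $F_X,F_Y$, and
put
$$
K=F_Y\cap(\bar\xi-F_X).
$$
The relative interiors of $F_Y$ and $\bar\xi-F_X$ meet, so $K$ spans
$V_X\cap V_Y$. By Corollary~\ref{ENDS} and (\ref{STAR}), the only lattice
points of $K$ are $0$ and $\bar\xi$. By Theorem~\ref{ED}(ii) its vertices are
lattice points. Therefore $\bar\xi$ is primitive in $\bar Q$, and
\begin{equation}\label{LINE}
V_X\cap V_Y=\R\bar\xi.
\end{equation}

Take $\theta$-words of $X$ and $Y$. A central factor of weight $k\delta$ would
give, by (\ref{MOVE}), a pair $(k\delta,\eta)$ or $(\xi,k\delta)$ violating
(\ref{STAR}). So there is none. For each cycle $\Gamma$ we have
$\bar\xi_\Gamma=\bar\eta_\Gamma$. Applying (\ref{STAR}) to
$(\xi-\xi_\Gamma,\eta_\Gamma)$ shows that a single cycle $\Gamma$ accounts for
both $\theta$-words. Since $\eta-\xi$ is a positive multiple of $\delta$, all
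roots of $\Gamma$ occur in the $\theta$-word of $Y$. Hence
$\bar\Gamma\subset V_Y$. Some root of $\Gamma$ occurs in that of $X$, so
$V_X\cap V_Y$ contains a classical root. By (\ref{LINE}) and primitivity,
$\bar\xi=\bar\eta$ is a classical root. By (\ref{STAR}), $Y$ satisfies the
hypothesis of Lemma~\ref{TIGHT}. Since $\hgt\eta>n$ and $\bar\eta\ne0$, this is
a contradiction.

Thus $\xi=0$. So some word of $L$ has prefixes of contents $\beta-s\delta$ and
$\beta+(r-s)\delta$, with $0<s<r$. Take such a word with $r$ minimal, and let
$A\boxtimes Y\boxtimes B$ be a simple submodule of the corresponding
restriction. By minimality $S(Y)\cap\Z\delta=\{0,r\delta\}$. As $r\ge2$,
Lemma~\ref{TIGHT} shows that $Y$ is imaginary stable.\cqfd

\subsection{The generalised Jantzen-Seitz problem}

\begin{theorem}\label{MAIN}
Let $D=D(\bl)$ be a simple $\AK_m(\La)$-module of content $\alpha$, with
$m\ge1$. Assume that $p=0$ or that $p\delta\not\le\alpha$, as is the case when
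$p>m/n$. For $\nu\in Q^+$ and $\beta=\alpha-\nu$, the following are equivalent:

{\rm(i)} $D\dn_\nu\ne0$;

{\rm(ii)} $\beta\in P(D)$;

{\rm(iii)} $\beta\in Q^+$, and for all $t\in\T$ with $|t_i|\le m+2$,
$$
t(\beta)\le M_t(\bl)\quad\hbox{and}\quad t(\nu)\le M_{\sharp t}(\sharp\bl).
$$
\end{theorem}

\Proof Clearly (i) implies (ii), which is equivalent to (iii) by
Proposition~\ref{SUPP}. If (ii) holds and (i) fails, Proposition~\ref{HOLE}
yields an imaginary stable module of content $r\delta\le\alpha$ with $r\ge2$.
This contradicts Corollary~\ref{IMAG}.\cqfd

For $\La=\La_0$, two blocks have the same $n$-core exactly when their contents
are congruent modulo $\delta$. Theorem~\ref{MAIN} and Corollary~\ref{ENDS} then
give the following statement.

\begin{corollary}
Let $D(\lambda)$ be a simple module of the Hecke algebra of type $A_{m-1}$, and
fix an $n$-core. Consider the $n$-weights of the blocks with this core which
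occur in the restrictions of $D(\lambda)$. Whether there are any, and if so
their minimum and maximum, do not depend on $\F$. If $p=0$ or $p>m/n$, all
intermediate weights occur.
\end{corollary}

We now remove the assumption on $p$. For $p>0$, a partition has a unique
expansion $\mu=\sum_{a\ge0}p^a\mu[a]$ in which each $\mu[a]$ is $p$-restricted.

\begin{theorem}\label{MODP}
Let $p>0$, let $D$ be simple, and let $x\in\bar P(D)\cap\bar Q$. Let
$[\beta,\beta+\ell\delta]$ be the segment of $P(D)$ over $x$. Choose $\theta$
of level zero such that $x$ lies in the relative interior of
$\bar P(D)_\theta$. Let $\bmu$ be the imaginary label of $D$ for a generic form
$\theta'$ of level zero close to $\theta$. Let $(r_1,\ldots,r_v)$ be the list
in which $p^a$ occurs
$$
\sum_{i:\ L_i\ {\rm is}\ \theta\mbox{\scriptsize\rm-stable}}|\mu^{(i)}[a]|
$$
times, for each $a\ge0$. Then $\beta+s\delta\in S(D)$ if and only if
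$$
s=s_0+\sum_{k\in K}r_k\quad\hbox{for some }K\subset\{1,\ldots,v\}
\hbox{ and some integer }0\le s_0\le\ell-(r_1+\cdots+r_v).
$$
In particular no point is missing over an interior point of $\bar P(D)$.
\end{theorem}

\Proof See Appendix~A. For an interior point $\theta=0$, and no $L_i$ is
$0$-stable.\cqfd

\begin{note}\rm
The proofs apply unchanged to degenerate Ariki-Koike algebras, where $n=p$. One
replaces $T_w$ by $w$, the eigenvalue $\zeta^i$ by $i$, and $y^{-1}$ by $-y$ in
the definition of $\flat$. The background is in \cite{K1,BK}.
\end{note}

\begin{example}\rm
Take $n=2$, $\La=\La_0$ and $\lambda=(3,2)$, and write $ab$ for
$a\alpha_0+b\alpha_1$. The polygon $P(D)$ has vertices $00$, $10$, $32$, $12$.
For instance, $\tilde f_0\lambda=(3,2,1)$, so (\ref{REC}) gives
$M_{(-1,2)}(\lambda)=-1+4=3$, which is attained at $12$. The lattice points are
$$
00,\quad10,\quad11,\quad12,\quad21,\quad22,\quad32.
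$$
Over $\C$ the words of $D$ are $(0,1,1,0,0)$ and $(0,1,0,1,0)$, and all seven
points occur. The point $21$ is not found by iterating the branching rule,
which leads through $(3,1)$ and $(2,1)$. For $\SG_5$ in characteristic $2$, the
module $D$ has dimension $4$ and only the first word survives. On the edge from
$10$ to $32$ we then have $\ell=2$, $v=1$ and $r_1=2$, and the midpoint $21$ is
missing.\finex
\end{example}

\begin{note}\rm
Theorem~\ref{MAIN} does not extend to a prescribed order of the colours. Take
$n\ge4$, $\La=\La_1+\La_3$ and $\alpha=2(\alpha_1+\alpha_2+\alpha_3)$. There is
one simple module $D$ of this content, and $U(\n)[D]$ is the adjoint
representation of $\mathfrak{sl}_4$. All prefixes of $(1,2,3,1,2,3)$ have their
contents in $P(D)$. But this is not a word of $D$, since $[e_3,[e_1,f_1]]=0$.
\end{note}

\appendix
\section{Proof of Theorem~\ref{MODP}}

\begin{lemma}\label{COLOUR}
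Let $Y$ be imaginary stable of content $r\delta$. There is a form
$\omega=-x(J)$, with $\emptyset\ne J\ne I$, such that

{\rm(i)} each point of $S(Y)\setminus\{0,r\delta\}$ lies over a non-empty sum
of classical roots with $\omega=-1$;

{\rm(ii)} $\gamma+s\delta\in S(Y)$ for every small root $\gamma$ with
$\omega(\gamma)=-1$ and every $0\le s<r$.

\noindent Hence, for $\theta$ of level zero, $Y$ is $\theta$-stable if and only
if $\theta<0$ on all roots with $\omega=-1$.
\end{lemma}

We call $\omega$ the {\em type} of $Y$. The proof shows that an imaginary
stable composition factor of $L_i^{\circ r}$ has the same type as $L_i$, and
that $L_i$ is determined by its type.
\medskip

\Proof By Corollary~\ref{IMAG}, $Y$ is a composition factor of some
$L_i^{\circ r}$. Each commutation class of words of content $\delta$ is the set
of words of a simple module; see \cite{KR}, the case $n=2$ being obvious. These
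are all the simple modules of content $\delta$, since their number is
$\dim U(\n)_\delta$. Let $J$ be the set of $a$ which precede $a-1$ in the words
of $L_i$. The content of a proper non-empty prefix is a sum of arcs $[a,b)$
with $a\in J$ and $b\notin J$. Now $S(Y)\subset S(L_i)+\cdots+S(L_i)$ and
$S(Y)\cap\Z\delta=\{0,r\delta\}$. This gives (i).

So $Y$ is $\omega$-stable. Let $h_\gamma\in\mathfrak h$ be the coroot of
$\bar\gamma$. By Lemma~\ref{PBW}, $\chi_Y$ is non-zero on $\mathfrak hz^r$, and
it kills $h_\gamma z^r$ whenever $\omega(\gamma)=0$. These elements span a
hyperplane. Hence there is $c\ne0$ such that
\begin{equation}\label{TYPE}
\chi_Y(h_\gamma z^r)=c\,\omega(\gamma)\qquad\hbox{for all real roots }\gamma.
\end{equation}
In the situation of (ii), $h_\gamma z^r$ is proportional to
$[e_{\gamma+s\delta},e_{(r-s)\delta-\gamma}]$. So one of these two roots lies
in $S(Y)$, and by (i) it is the first.\cqfd

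\begin{lemma}\label{FILL}
Let the simple module $L$ be a quotient of a product $A\circ Y\circ B$ of
simple modules, with $Y$ imaginary stable of content $r\delta$ and type
$\omega$. If $\ct A\notin S(L)_\omega$, then $\ct A+s\delta\in S(L)$ for
$0\le s\le r$.
\end{lemma}

\Proof We first prove an auxiliary statement.
\begin{quote}
$(*)$ Let $N$ be simple of content $\kappa$, with
$\omega\le\omega(\kappa)<0$ on $S(N)\setminus\{0\}$. Then
$\kappa=\gamma+k\delta$ for a small root $\gamma$ with $\omega(\gamma)=-1$, and
$\gamma+s\delta\in S(N)$ for $0\le s\le k$.
\end{quote}
Indeed $N$ is stable for $\omega-\omega(\kappa)\hgt/\hgt\kappa$. So $\kappa$ is
a root, necessarily real, and $\chi_N(e_\kappa)\ne0$. For $s<k$, the vector
$e_\kappa$ is the bracket of $e_{\gamma+s\delta}$ with an element of weight
$(k-s)\delta$. This weight is not in $S(N)$, and $(*)$ follows.

We have $S(L)\subset S(A)+S(Y)+S(B)$, and $\omega\le0$ on $S(Y)$. So a word of
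$A$ has a suffix with $\omega<0$, or a word of $B$ has a prefix with
$\omega>0$. Twisting by $\flat$ exchanges the two cases, so we assume the
first. Let $\kappa$ be the content of a shortest such suffix. Then $A$ is a
quotient of a product $A'\circ N$ of simple modules with $\ct N=\kappa$. By
minimality $(*)$ applies to $N$, and we write $\kappa=\gamma+k\delta$.

The module $A'\boxtimes(N\circ Y)\boxtimes B$ has a non-zero image in a
restriction of $L$. Hence $\ct A'+S(G)\subset S(L)$ for some simple quotient
$G$ of $N\circ Y$. It suffices to show that $\gamma+s\delta\in S(G)$ for
$0\le s\le k+r$.

All points of $S(N)+S(Y)$ other than $0$ and $r\delta$ have $\omega\le-1$. So
if $r\delta\notin S(G)$, we conclude by applying $(*)$ to $G$. If
$r\delta\in S(G)$, apply Lemma~\ref{SHUFFLE} to $G$, with the submodule
$N\boxtimes Y$ and $\beta'=r\delta$. We get $\sigma\in S(N)$ and
$\eta\in S(Y)$ with $\sigma+\eta=r\delta$. Evaluating $\omega$ gives
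$\sigma=0$. The two middle modules of that lemma are therefore $N$ and $Y$, and
$S(N)+S(Y)\subset S(G)$. This sum contains $\gamma+s\delta$ for $s<r$ by
Lemma~\ref{COLOUR}(ii), and for $r\le s\le k+r$ by $(*)$.\cqfd

From now on $\theta$ has level zero.

\begin{lemma}\label{SWAP}
Let $Y$ and $N$ be $\theta$-stable, with $Y$ imaginary. Suppose that they have
different contents, or the same content and different types. Then
$Y\circ N\cong N\circ Y$.
\end{lemma}

\Proof The space $\mathfrak hz^r$ is spanned by central elements of $\n_\theta$
and elements of $[\n_\theta,\n_\theta]$. Opposite types cannot both be
$\theta$-stable. So by Lemma~\ref{PBW} and (\ref{TYPE}) there are weight
vectors $u,u'\in\n_\theta$, with $u$ central, such that
$$
\chi_Y(u)\ne0,\qquad\chi_N(u')\ne0,\qquad\chi_N(u)=\chi_Y(u')=0.
$$
By Mackey's theorem, the restrictions of $Y\circ N$ to two non-zero contents in
$\ker\theta$ have two composition factors in all, $Y\boxtimes N$ and
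$N\boxtimes Y$. A simple quotient $G$ of $Y\circ N$ contains the first. Since
$uu'=u'u$, (\ref{CHI}) shows that it also contains the second. But $Y\circ N$
is coinduced from $N\boxtimes Y$ \cite[Theorem 2.2]{LV}, so each of its
non-zero submodules contains the second. Hence $Y\circ N=G$ is simple. The
module $N\circ Y$ has the same character, so it is isomorphic to $G$.\cqfd

A {\em $\theta$-series} of a simple module $L$ is a sequence
$(A,Y_1,\ldots,Y_s,B)$ of simple modules whose product has $L$ as a quotient,
with all $Y_k$ $\theta$-stable, $S(A)_\theta=\{\ct A\}$ and
$S(B)_\theta=\{0\}$. We call the $Y_k$ its {\em factors}. The partial sums
$\ct A+\ct Y_1+\cdots+\ct Y_k$ lie in $S(L)_\theta$. Conversely, every point of
$S(L)_\theta$ is a partial sum of some $\theta$-series. To see this, take a
simple submodule of the restriction at that point, and go on splitting its
components at $\theta$-maximal points.

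The multiset of contents of the factors does not depend on the series. Indeed,
a word of $L$ made from a second series is a shuffle of words of the modules in
the first. At each of its $\theta$-maximal prefixes, $A$ has been used
entirely, $B$ not at all, and each $Y_k$ entirely or not at all. By symmetry the
two series have end terms of the same contents, and each list of contents is
obtained by merging terms of the other.

\medskip\noindent
{\it Proof of} \ref{MODP}. Let $r_1\delta,\ldots,r_v\delta$ be the contents of
the imaginary factors of a $\theta$-series of $D$. Let $\Sigma$ be the set of
their subset sums. We first prove the theorem for these numbers $r_k$, and then
identify them.

By Lemma~\ref{SWAP}, the imaginary factors can be moved past the real ones, and
their contents can be put in any order. Move them to the right. Then $D$ is a
quotient of $D'\circ Y_1\circ\cdots\circ Y_v\circ B$, where $D'$ is a
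composition factor of the product of $A$ and the real factors. Hence
$S(D)_\theta\subset S(D')_\theta+\Sigma$. As $\ct D'\in S(D')_\theta$, any
$\theta$-series of $D'$ has a last term of content $0$. Continued by
$Y_1,\ldots,Y_v,B$, it becomes a $\theta$-series of $D$. So its own factors are
all real. Moving the $Y_k$ again, we obtain
\begin{equation}\label{SUM}
S(D)_\theta=S(D')_\theta+\Sigma.
\end{equation}
In particular $\bar P(D')_\theta=\bar P(D)_\theta$. Call this face $F$.

We claim that every lattice point of $P(D')$ over $x$ lies in $S(D')$.
Otherwise Proposition~\ref{HOLE} presents $D'$ as a quotient of
$A'\circ Y\circ B'$, with $\ct A'$ over $x$. By Lemma~\ref{FILL}, the type
$\omega$ of $Y$ attains its maximum on $\bar P(D')$ at $x$. So $\omega$ is
constant on $F$. If $\eta\in S(Y)$ is neither $0$ nor $\ct Y$, then
$\omega(\eta)<0$. Hence $x+\bar\eta\notin F$, that is, $\theta(\eta)<0$. Thus
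$Y$ is $\theta$-stable. Splitting $A'$ and $B'$ gives a $\theta$-series of $D'$
with an imaginary factor, a contradiction. The claim and (\ref{SUM}) give the
formula of the theorem.

It remains to identify the $r_k$. As $\theta'$ is close to $\theta$, we have
$S(D)_{\theta'}\subset S(D)_\theta$. So a $\theta'$-series
$(A,Y_1,\ldots,Y_s,B)$ of $D$ can be refined to a $\theta$-series. An imaginary
factor coming from $A$ could be moved to the end of $A$, contradicting
$S(A)_{\theta'}=\{\ct A\}$. In the same way none comes from $B$, or from a
$Y_k$ which is properly split. Thus the imaginary factors for $\theta$ are the
$Y_k$ which are $\theta$-stable. By Lemma~\ref{COLOUR}, these are the $Y_k$
having the type of a $\theta$-stable $L_i$.

By Theorem~\ref{KMT}(i), we may take for $Y_1,\ldots,Y_s$ the factors of a
$\theta'$-series of $L(\bmu)$. Sort them by type, using Lemma~\ref{SWAP}. Let
$\w c(i)$ be the composition listing the numbers $r$ for the factors of content
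$r\delta$ and of the type of $L_i$. By Corollary~\ref{IMAG} and
Theorem~\ref{KMT}(ii), $\w c(i)$ is a weight of the simple $GL_h(\F)$-module of
highest weight $\mu^{(i)}$.

Let $\w d(i)$ be a composition with $|\mu^{(i)}[a]|$ parts equal to $p^a$, for
each $a$. By Steinberg's tensor product theorem, every weight of this module is
obtained by merging parts of $\w d(i)$. Moreover $\w d(i)$ is itself a weight,
because a simple module with $p$-restricted highest weight has the weight
$(1,\ldots,1)$. So by Theorem~\ref{KMT}(ii), some word of $L(\bmu)$ splits into
as many pieces of content in $\Z_{>0}\delta$ as the $\w d(i)$ have parts
altogether. A shuffle of words of $Y_1,\ldots,Y_s$ has at most $s$ such pieces.
Hence no merging takes place, and $\w c(i)$ is a rearrangement of
$\w d(i)$.\cqfd

\end{document}
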